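# Exact Congested Flow in a Coupled-Map Model of One-Dimensional Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the congested branch of the flow–concentration relation of the Yukawa–Kikuchi coupled map lattice, which was previously known from simulation. From random initial positions, the long-time flow tends to $(1-\rho)/2$ as the circuit grows. We prove this for $\rho\ge0.1987$ in the sudden-braking model and in the slowing-down model with range $\alpha\le2$, and for $\rho\ge0.27$ at the published value $\alpha=4$. For $\alpha\le2$, the least flow over all initial states is $\min\{v^*\rho,(1-\rho)/2\}$, where $v^*=2.017\ldots$ is the unstable fixed point of the free-motion map. In the sudden-braking model, a permanent jam of limiting velocity $m$ fixes the flow at $(1-\rho+\rho m)/2$, which gives a continuum of hard and soft jam branches.

---

The relation between flow and concentration is an input of macroscopic traffic theory$^{1)}$ and an output of microscopic models such as car-following equations$^{2)}$ and cellular automata.$^{3)}$ Yukawa and Kikuchi$^{4)}$ introduced a coupled map lattice (CML) in which each driver has a preferred velocity and a chaotic velocity map. Their simulations gave a peak of the flow near $\rho=0.2$, and showed both hard jams, in which vehicles stop, and soft jams, in which they only slow down. A later simulation$^{5)}$ placed the transition near $\rho=0.1976$. To our knowledge, these observations have not been derived from the model.

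Exact flows are known for simpler rules. Order-preserving rules such as Newell's$^{6)}$ are solved by variational$^{7)}$ or min-plus$^{8)}$ methods. Blank proved hysteresis for identical accelerating particles on a lattice with unit maximal velocity.$^{9)}$ He also found the flow in continuous space when all particles share a prescribed velocity sequence that braking does not affect.$^{10)}$ Jams from random initial positions have been treated rigorously in a slow-to-start model with two velocities,$^{11)}$ and finite families of jam branches occur in cellular automata.$^{12,13)}$ These results do not cover the CML. Its drivers differ, braking resets their velocities, and its dynamics does not preserve order.

In this letter, we obtain the congested flow of the CML itself. We trace the position of each vehicle backward along a path in space-time, as in refs. 6–8. In place of order preservation we use a bounded correction depending on the velocity, in the manner of the sub-actions of ergodic optimization.$^{14)}$

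We begin with a single vehicle. With the parameters of ref. 4, the free-motion map of driver $i$ is
$$F_i(v)=1.001v+0.6\tanh[10(v_i^F-v)]+0.1,\qquad v_i^F\in[2,4].\tag{1}$$
It is bounded below by the map $F$ with $v^F=2$, which has an unstable fixed point $v^*=2.01717\ldots$. Put $b=1.7$ and $c=0.697$. Then
$$\begin{aligned}
F_i(v)&\ge v+c&&(0\le v\le b),\\
F_i(v)&\ge b&&(v\ge b),\\
F_i(v)-v&\ge\min\{0.66,\;3(v^*-v)\}&&(0\le v\le v^*).
\end{aligned}\tag{2}$$
The first bound follows from $0.1+0.6\tanh3>c$. The second is clear for $v\le2$. For $v\ge2$ it follows from $\max_{u\ge0}(0.6\tanh10u-u)<0.394$, the maximum being at $\cosh^2 10u=6$. For the third, $F(v)-v>0.678$ up to $v=1.8$. On $[1.8,2]$ this function is concave and exceeds $3(v^*-v)$ at both ends, and on $[2,v^*]$ its slope is below $-3$.

Next we couple $N$ vehicles of unit length on a circuit of length $L$. Subtracting $i$ from the position of vehicle $i$ gives a coordinate $y_i$, with $y_{i+N}=y_i+H$ and $H=L-N$. The headway is $h_i=y_{i+1}-y_i$, and its mean is $\bar h=(1-\rho)/\rho$, where $\rho=N/L$. Writing $v=v_i(t)\ge 0$ and $h=h_i(t)$, the parallel update is $y_i(t+1)=y_i(t)+\min\{v,h\}$ and
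$$v_i(t+1)=\begin{cases}h,&h\le v,\\[2pt] v+\dfrac{h-v}{(\alpha-1)v}\,[F_i(v)-v],&v<h<\alpha v,\\[6pt] F_i(v),&\text{otherwise.}\end{cases}\tag{3}$$
For $\alpha>1$ this is the slowing-down model B, simulated in ref. 4 with $\alpha=4$. For $\alpha=1$ it is the sudden-braking model A.

Equation (3) fixes one convention. The slowing-down map equals $h$ on the line $h=v$, and we use this value also at $h=v=0$ and for $\alpha=1$. Reference 4 prescribes braking in model A only for $h<v$. Ties do occur inside jams, and our statements about model A refer to eq. (3).

The flow is $J=\rho\lim_{t\to\infty}y_i(t)/t$, which does not depend on $i$. In Theorem 1 we read this as a lower limit. Elsewhere, existence of the limit is part of the claim. Set
$$(a,k)=\begin{cases}(v^*,\,c),&1\le\alpha\le2,\\ (1.352,\,c/3),&2<\alpha\le4,\end{cases}\qquad \rho_a=\frac1{1+2a}.$$
Thus $\rho_a=0.19863\ldots$ in the first case and $\rho_a=0.26997\ldots$ in the second.

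**Theorem 1.** *Every orbit satisfies $J\ge\min\{a\rho,(1-\rho)/2\}$. If $\alpha\le2$ and some driver has $v^F=2$, the bound is attained at each fixed $\rho\ne\rho_a$ on all sufficiently long circuits.*

**Theorem 2.** *Let $N\to\infty$ with $N/L$ tending to a limit in $(\rho_a,1)$. Let the initial and preferred velocities be arbitrary in $[2,4]$. With probability tending to one, the following hold.*

*(a) If the vehicles start on a uniformly random set of $N$ of the $L$ unit cells, then $J=(1-\rho)/2$.*

*(b) If they start in a uniformly random non-overlapping configuration in continuous space, then $0\le J-(1-\rho)/2\le(\log N)/N$.*

Let $w_i(t)=y_i(t)-y_i(t-1)$ be the velocity actually realized. We shall see that $\min\{b,\min_iw_i(t)\}$ never decreases. Call its limit $m$.

**Theorem 3.** *In model A, every orbit with $m<b$ has*
$$J=\tfrac12(1-\rho+\rho m).$$
*This includes every orbit with $\rho>1/2.7$. Conversely, let $0\le m<b$ and $m<\bar h<2v^*-m$. On all sufficiently long circuits there is an orbit with this $m$, and it has a jam front moving with velocity $(m-1)/2$.*

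We now turn to the proofs. Call $(i,t)$, $t\ge1$, a *site*, and put $s_i(t)=y_{i+1}(t-1)-y_i(t)\ge0$. The site is a *contact* if $s_i(t)=0$, that is, if the vehicle used up its whole headway. Equation (3) becomes
$$\begin{aligned}
w_i(t+1)&=\min\{v_i(t),\;s_i(t)+w_{i+1}(t)\},\\
s_i(t+1)&=s_i(t)+w_{i+1}(t)-w_i(t+1).
\end{aligned}\tag{4}$$
At each site, $v=w+\theta\,[F_i(w)-w]$. Here $\theta=0$ at a contact, and $\theta=\min\{1,s/((\alpha-1)w)\}$ otherwise. By eq. (2),
$$v\ge w+\min\{c,ks/w\}\ \ (w\le b),\qquad v\ge b\ \ (w\ge b),\qquad v\ge\min\{k,w+s\}.\tag{5}$$
The ratio $s/w$ means $0$ if $s=0$, and $\infty$ if $w=0<s$. The last inequality follows from the first two. Below, the velocity of a site always means $w$.

**Lemma 1.**

*(i) If $(i,t+1)$ is a contact, then $w_i(t+1)\ge w_{i+1}(t)$ and $y_i(t+1)=y_{i+1}(t)$. Otherwise $w_i(t+1)\ge\min\{b,w_i(t)\}$.*

*(ii) For $t\ge2$, $w_i(t+1)\ge\min\{k,w_{i+1}(t),w_{i+1}(t-1)\}$.*

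*(iii) The velocity does not increase in the step after a contact. If vehicle $i+1$ is in contact throughout $[p',p]$, and vehicle $i$ is in contact at some time $q\in[p'+1,p+2]$, then vehicle $i$ is in contact throughout $[q,p+2]$.*

*Proof.* Parts (i) and (ii) follow from eqs. (4) and (5), since $w_i(t)+s_i(t)\ge w_{i+1}(t-1)$. The first claim of (iii) holds because $v=w$ at a contact. If $(i,t)$ is a contact with $q\le t\le p+1$, then $v_i(t)=w_i(t)\ge w_{i+1}(t-1)\ge w_{i+1}(t)$. Hence $(i,t+1)$ is a contact. ∎

Part (i) gives the monotonicity that defines $m$. In particular, the chaotic fluctuations cannot by themselves create a velocity below $1.7$.

The main estimate compares each site with an earlier one. Put $\varepsilon=1/2000$, $\sigma=1/\varepsilon$, $b_0=\min\{a,b\}$ and $r=a-b_0<0.32$, and define
$$g(w)=\begin{cases}r+\sigma(w-b_0),&w\le b_0,\\ (a-w)_+,&w\ge b_0.\end{cases}$$
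The function $\min\{w,a\}+g(w)$ is nondecreasing. Also $g(w)\le\min\{r,\;r+\sigma(w-b_0)\}$, and $g$ has oscillation $C_0=\sigma b_0$. Let $\mu_0=b$ if $\alpha=1$, and $\mu_0=\varepsilon k$ otherwise. For a site $X$, put $\mu(X)=\min\{w(X),\mu_0\}$.

**Lemma 2.** *Every site $X=(i,t)$ with $t\ge4$ has a parent $X'=(i+n,t-\tau)$, where $n\in\{0,1\}$ and $1\le\tau\le3$, such that $\mu(X)\ge\mu(X')$ and*
$$\Delta y\ge\mu(X')(\tau-n),\qquad \Delta y+\Delta g\ge a(\tau-2n)+\mu(X')\,n.\tag{6}$$
*Here $\Delta$ denotes the value at $X$ minus the value at $X'$.*

*Proof.* If $X$ is a contact, take $X'=(i+1,t-1)$. Then $\Delta y=0$ and $w(X)\ge w(X')$. The monotonicity of $\min\{w,a\}+g(w)$ gives $\Delta g\ge\mu(X')-a$, as required.

Suppose that $X$ is not a contact. Write $w,w',w''$ for the velocities of vehicle $i$ at times $t,t-1,t-2$, and $s',s''$ for its values of $s$ at times $t-1,t-2$. Then $w=v_i(t-1)$. Let $\theta$ refer to time $t-1$. We use three candidates:

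- $X_1=(i,t-1)$, for which $\Delta y=w$.
- $X_2=(i+1,t-2)$, whose velocity is $u=w'+s'-s''$, and for which $\Delta y=w-s'$.
- $X_3=(i+1,t-3)$, whose velocity is at most $w''+s''$, and for which $\Delta y=w-s'+u$.

If $s'=0$, then $w=w'\ge u$ and $w+g(w)-g(u)\ge\min\{u,a\}$, so $X_2$ is a parent. Assume therefore that $s'>0$. By Lemma 1(i), $X_1$ is a parent unless
$$w+g(w)-g(w')<a.\tag{7}$$
Assume eq. (7). Each of the following two cases forces $\theta<1$, which is impossible for $\alpha=1$. We may therefore use $\mu_0=\varepsilon k$ in them.

*Case 1: $w\ge b_0$.* Now $w+g(w)=\max\{w,a\}$, so eq. (7) gives $g(w')>0$ and $w<a+g(w')$. Thus $r>0$, $\alpha\le2$ and $b-\varepsilon r<w'<a$. Since $g(w')\le a-w'$,
$$\theta\,[F_i(w')-w']=w-w'<2(a-w')<0.66 .$$
By eq. (2), $\theta<1$, and so $s'\le\theta w'$. Moreover, either $F_i(w')-w'\ge0.66$ or $\theta<2/3$. In both situations,
$$w-s'\ge(1-\theta)w'+\theta\,[F_i(w')-w']>0.56.$$
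Since $g(w)-g(u)\ge-r$ and $\mu(X)=\mu_0$, the site $X_2$ is a parent.

*Case 2: $w<b_0$.* Now $w'\le w$, and eq. (7) reads $\sigma(w-w')<a-w$. Hence $w-w'<\varepsilon a<c$ and $\theta<1$. By eq. (5), $w'>0$ and
$$w-w'\ge\kappa s',\qquad \kappa=k/w'.$$
If $\kappa\ge1$, then $w\ge w'+s'\ge u$, so $\Delta g\ge0$ for $X_2$. Also $w-s'\ge w'+(\kappa-1)s'\ge\min\{u,k/2\}$, as one sees by treating $\kappa\ge2$ and $\kappa<2$ separately. Hence $X_2$ is a parent.

It remains to treat $k/a<\kappa<1$. Here $\mu(X)=\mu_0$ and $s'<\varepsilon a^2/k<0.004$. Both $X_2$ and $X_3$ therefore satisfy the first inequality of eq. (6). For both, $\Delta g$ is at least $\sigma$ times the difference of velocities. Suppose that neither satisfies the second inequality. Put
$$P=\sigma s',\quad Q=\sigma s'',\quad W=w'-\mu_0,\quad D=a-W,\quad \lambda=1-\kappa+\varepsilon\in(0,1).$$
The failures of $X_1$ and $X_2$ give, respectively,
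$$\kappa P<D,\qquad \lambda P>W+Q.\tag{8}$$
In particular $s''<s'$. Since $s'>0$, we have $w'=v_i(t-2)$, and eq. (5) gives $w'-w''\ge\min\{c,\kappa s''\}=\kappa s''$. Thus $X_3$ has $\Delta y\ge2w'-s''$ and $\Delta g\ge\kappa P-(1-\kappa)Q$. Its failure gives
$$\lambda Q>W-D+\kappa P.\tag{9}$$
Multiplying eq. (9) by $\lambda$ and using eq. (8), we obtain
$$(\lambda^2-\kappa)Q>(\lambda+\kappa)W-\lambda D=\lambda\Big[\kappa W\Big(\frac2\kappa+\frac1\lambda\Big)-a\Big].\tag{10}$$
We have $\kappa W\ge(1-\varepsilon)k$. By the Cauchy–Schwarz inequality, $2/\kappa+1/\lambda\ge(3+2\sqrt2)/(1+\varepsilon)$. Both choices of $(a,k)$ satisfy
$$(1+\varepsilon)a\le(3+2\sqrt2)(1-\varepsilon)k .$$
So the right side of eq. (10) is nonnegative, and $\lambda^2>\kappa$.

By eq. (8), $Q<\lambda D/\kappa-W$. Inserting this into eq. (10) gives $D>\kappa W(\lambda^{-1}+\lambda^{-2})$. Since $\lambda^{-2}\ge3\lambda^{-1}-9/4$, it follows that
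$$a=W+D>\kappa W\Big(\frac1\kappa+\frac4\lambda-\frac94\Big)\ge(1-\varepsilon)k\Big(\frac9{1+\varepsilon}-\frac94\Big)>6.7k>a.$$
This contradiction completes the proof. ∎

Now follow parents from $(i,t)$ to an ancestor $(i+n,t')$, and let $\mu\ge0$ be at most the ancestor's value of $\mu(\cdot)$. Summing eq. (6) gives
$$\Delta y\ge\mu(t-t'-n),\qquad \Delta y\ge a(t-t'-2n)+\mu n-C_0.\tag{11}$$
We can always continue until $t'\le3$. Put $C=C_0+3a$. If $0\le\mu\le\mu_0$ and all $w_i(1)\ge\mu$, then for each site there is an $n\ge0$ with
$$y_i(t)\ge y_{i+n}(0)+\mu(t-n)+\big[(a-\mu)(t-2n)-C\big]_+ .\tag{12}$$

This bound shows that vehicles reach a jam in time. The next lemma shows that the jam then persists.

**Lemma 3.** *Let $(i,p)$ be a contact with velocity $z$, let $n_*\le\infty$, and put*
$$Z_{i'}(t)=y_{i'}(t)-y_i(p)-z(t-p+i'-i).$$
*Suppose that vehicles $i-n_*,\dots,i+1$ have velocities at least $z$ at times $p,\dots,p+2n_*$, and that*
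$$Z_{i-n}(p+2n-2)\ge-(k-z)_+\qquad(1\le n\le n_*).$$
*Then each $(i-n,p+2n)$ with $0\le n\le n_*$ is a contact with velocity $z$ and $Z=0$. If $n_*=\infty$, then $J=(1-\rho+\rho z)/2$.*

*Proof.* Assume the claim for vehicle $i-n+1$ at time $q=p+2n-2$. By eq. (4), its velocity at time $q+1$ is again $z$. At time $q$ its follower has $s=-Z_{i-n}(q)\le(k-z)_+$. The follower therefore has $v\ge z+s$, by eq. (5) if $s>0$ and directly if $s=0$. It is in contact at time $q+1$ with velocity $z+s$, and then at time $q+2$ with velocity $z$ and $Z=0$.

If $n_*=\infty$, take $n=MN$. This gives $y_i(p+2MN)-y_i(p)=M(H+Nz)$ for all integers $M\ge0$, which determines the flow. ∎

*Proof of Theorem 3.* Suppose $m<b$. Fix $0<\xi<c$, and choose $T$ so that all velocities from time $T$ on exceed $m-\xi$. At every time some site has velocity at most $m$.

Consider such a site after time $T$. By eq. (2), its velocity was not produced by $F_i$. So the site is a contact, or it directly follows a contact with the same velocity. If it is a contact, the leader had velocity at most $m$ one step earlier.

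Tracing backward, we obtain arbitrarily long sequences of contacts $(i_0-n,t_n)$ with velocities at most $m$, where $t_0\in\{T,T+1\}$ and $t_{n+1}-t_n\in\{1,2\}$. By Lemma 1(iii) and induction, vehicle $i_0-n$ is in contact throughout $[t_n,t_0+2n]$. Hence
$$y_{i_0-n-1}(t_0+2n+2)-y_{i_0-n}(t_0+2n)=w_{i_0-n}(t_0+2n+1)\in[m-\xi,m].$$
Sum over $0\le n<MN$ and let $M\to\infty$. The displacements of any two vehicles differ by at most $H$, so the dependence of $i_0$ on $M$ is immaterial. Every limit point of the average velocity thus lies between $(\bar h+m-\xi)/2$ and $(\bar h+m)/2$. Letting $\xi\to0$ proves the formula. Since $\sum_{i=1}^Nw_i\le H$, we have $m\le\bar h$, so $m<b$ whenever $\rho>1/2.7$.

For the converse, choose an integer $K$ with $(a-m)(2K-1)\ge C$. Give vehicles $j-K,\dots,j$ the headway $m$, and give the others a common headway. For large $N$, the latter lies in $(m,2a-m)$. Take all initial velocities equal to $2$. Then for all $d\ge1$,
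$$\sum_{i=j-d}^{j-1}(h_i(0)-m)\le2(a-m)(d-K)_+\le\big[(a-m)(2d-1)-C\big]_+ .$$
Equation (12) with $\mu=m$ gives $Z_{j-n}(2n-1)\ge0$ for the contact $(j,1)$. Lemma 3 therefore applies with $n_*=\infty$. Restoring the vehicle lengths, the front advances by $m-1$ every two steps. ∎

*Proof of Theorem 1.* Use eq. (12) with $\mu=0$, together with $y_{i+n}(0)\ge y_i(0)+n\bar h-H$. Whatever the value of $n$,
$$y_i(t)-y_i(0)\ge t\min\{a,\bar h/2\}-C-H .$$
This is the asserted bound. For $\rho>\rho_a$ it is attained by the preceding construction with $m=0$, which is valid for every $\alpha\le4$.

For $\rho<\rho_a$ and $\alpha\le2$, let vehicle $0$ have $v^F=2$ and initial velocity $v^*=a$. Give all other vehicles the headway $2a$. For large $N$ we have $h_0(0)>C+2a$, and eq. (12) yields $y_1(t)\ge y_1(0)+at-C$. Vehicle $0$ therefore never brakes and remains at its fixed point. Hence $J=a\rho$. ∎

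*Proof of Theorem 2.* Fix a small $\gamma>0$ such that $\bar h<2a-4\gamma$ for large $N$. Put $\ell=\lceil\log^2N\rceil$ and $S_d(j)=\sum_{i=j-d}^{j-1}h_i(0)$. Call vehicle $j$ *queued* if
$$S_d(j)\le k/2+[a(2d-1)-C]_+\qquad\text{for all }d\ge1 .$$
For such a vehicle, eq. (12) with $\mu=0$ gives
$$y_{j-n}(2n-1)\ge y_j(0)-k/2\qquad(n\ge1).\tag{13}$$

Suppose first that the headways are independent geometric or exponential variables with mean at most $\bar h+\gamma/2$. Apply Chernoff's bound to all windows with lengths in $[\ell,2\ell)$, and split longer windows into these. Outside an event of probability smaller than any power of $1/N$,
$$S_d(j)\le(2a-3\gamma)d\qquad\text{for all }j\text{ and all }d\ge\ell.\tag{14}$$
Given eq. (14), only the conditions with $d<\ell$ are needed for $j$ to be queued. These do not involve $h_j(0)$, and their joint probability is bounded below. Indeed, a fixed large number of headways sum to at most $k/2$ with positive probability, and the later sums minus $2ad$ form a random walk with negative drift.

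(a) The headways are independent geometric variables of mean $\bar h$, conditioned to sum to $H$. This conditioning has probability at least $N/(L(L+1))$. Before conditioning, disjoint blocks provide $\lfloor N/(\ell+1)\rfloor$ independent trials for finding a queued vehicle with $h_j(0)=0$. The probability that there is none is smaller than any power of $1/N$, so it tends to zero also after conditioning. By eq. (13), Lemma 3 applies to $(j,1)$ with $z=0$ and $n_*=\infty$.

(b) Write $h_i(0)=HE_i/\sum_{i'}E_{i'}$, where the $E_i$ are independent exponential variables of mean $\bar h+\gamma/2$. With probability tending to one, $E_i/2\le h_i(0)\le E_i$ for all $i$. Put $\eta=(\log N)/N$ and $\delta=N^{-1/10}$, and let $T\sim N^{1/5}$ be an odd integer. Call $j$ a *seed* if $h_j(0)\le\eta$. With probability tending to one, eq. (14) holds together with the following:

- **(E1)** Some seed is queued.
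- **(E2)** The labels of distinct seeds are more than $4T$ apart.
- **(E3)** Within $\ell+2$ labels of a seed, all other initial headways are at least $\delta$.

For (E1), count the $j$ that have $E_j\le\eta$ and satisfy the conditions with $d<\ell$ for the $E_i$. This count has mean of order $\log N$, and its variance exceeds its mean by at most $O(N\ell\eta^2)$. Chebyshev's inequality applies. The failure probabilities of (E2) and (E3) are $O(NT\eta^2)$ and $O(N\eta\ell\delta)$. The rest of the argument is deterministic.

*Step 1: slow sites.* Call a site *slow* if its velocity is at most $\eta$. By Lemma 1(i) and (ii), a slow site has the form $(j-n,t)$, where $j$ is a seed, $n+1\le t\le2n+2$, and the velocity is at least $h_j(0)$. For $t\le2T$, (E2) makes this seed unique.

Suppose that vehicle $j-n$, with $n<T$, first becomes slow at a time $t_n\le2T$. We claim that it is in contact throughout $[t_n,2n+1]$ and that
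$$y_{j-n}(2n+1)\le y_j(0)+(n+1)\eta.\tag{15}$$
This is clear for $n=0$. For $n\ge1$, Lemma 1(i) shows that the first slow site is a contact whose leader was slow one step earlier. Thus $t_{n-1}+1\le t_n\le2n+1$. Lemma 1(iii) and the relation $y_{j-n}(2n+1)=y_{j-n+1}(2n)$ complete the induction.

*Step 2: the slowest site at time $T$.* Take a queued seed $j$. By Step 1 and eq. (13), Lemma 3 applies to $(j,1)$ with $z=h_j(0)$ and $n_*=(T-1)/2$. Hence there is a slow site at time $T$.

From now on let $z=\min_iw_i(T)\le\eta$. All velocities and headways from time $T$ on are at least $z$. The minimum is attained by a vehicle $j-n_0$ behind some seed $j$, which may differ from the previous one. Since $T$ is odd, $n_0<T\le2n_0+1$. By Step 1, $(j-n_0,2n_0+1)$ is a contact, and its velocity is exactly $z$.

Put $Y=y_j(0)$ and $U_i(t)=y_i(t)-Y-z(t+i-j)$. By eq. (15), $U\le T\eta$ at this contact. Since $T\eta\to0$, Lemma 3 applies to it with $n_*=\infty$ once we show that
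$$U_{j-n}(2n-1)\ge-(T+2)\eta\qquad(n>n_0).\tag{16}$$

*Step 3: proof of eq. (16).* Follow parents from $X=(j-n,2n-1)$ to the first site $A=(j-n_1,t')$ with $t'\le T+2$. Then $t'\ge T$, and eq. (11) with $\mu=z$ gives
$$U(X)\ge U(A)+\big[(a-z)(2n_1-t'-1)-C_0\big]_+ .\tag{17}$$
If $n_1\le0$, then $U(A)\ge U_j(t')\ge-zt'$, because the headways are at least $z$. If $n_1>0$ and $y(A)\ge Y$, then $U(A)\ge-zt'$ directly. In both situations eq. (16) holds.

Otherwise $y(A)<Y$. Continue to an ancestor $B=(j-d,t'')$ with $t''\le3$, and put $K=n_1-d\le T+1$. Since $y(B)\le y(A)<Y$, we have $d>0$ and $y(B)\ge Y-S_d(j)$. Combining eq. (11) between $A$ and $B$ with eq. (17) gives
$$U(X)\ge2ad-S_d(j)+\mu(B)K-\eta(d+T)-4a-2C_0 .\tag{18}$$
For $d\ge\ell$, this is positive for large $N$ by eq. (14).

For $d<\ell$, we have $S_d(j)\le2a\ell$ and $\mu(B)\ge\delta$. To see the latter, note that a velocity below $\delta$ first appears either at time $1$ or at a contact. At such a contact the vehicle takes the previous position of a leader whose velocity was also below $\delta$. Tracing back at most twice leads to an initial headway below $\delta$, which by (E3) belongs to $j$. That would give $y(B)\ge Y$, a contradiction.

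The first inequality of eq. (11) now gives
$$0>y(A)-Y\ge-2a\ell+\delta(T-3-K).$$
Hence $\mu(B)K\ge\delta(T-3)-2a\ell$. Since $\delta T\gg\ell$, the right side of eq. (18) is again positive. This proves eq. (16), and Lemma 3 gives $J=(1-\rho+\rho z)/2$ with $0\le z\le\eta$. ∎

On the low-concentration side we have bounds only. The maximization used for eq. (2) shows that $F_i$ maps $[0,v_i^F+0.5]$ into itself. Suppose that the preferred velocities are independent and uniform in $[2,4]$, and independent of the random positions. With probability tending to one, some driver with $v^F=2+o(1)$ starts with headway at most $2$. Thus $a\rho\le J\le(2.5+o(1))\rho$ for $\rho<\rho_a$.

In summary, the congested flow of the CML from random initial positions is $(1-\rho)/2$ on long circuits, for any mixture of drivers. The slowest jam survives forever and passes from one vehicle to the next every two steps. In model A, other initial states select a continuum of branches, whose fronts move backward for $m<1$ and forward for $m>1$. These include the three kinds of jam described in ref. 4, and all three occur at $\rho=0.3$, for example.

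Our result at $\alpha=4$ is incomplete. It covers $\rho\ge0.27$, including the hard-jam concentration $0.30$ displayed in ref. 4, but it does not reach the peak. The threshold $1/(1+2v^*)=0.1986$ that we prove for $\alpha\le2$ is within $0.6\%$ of the transition measured at $\alpha=4$.$^{5)}$ This suggests that the same branch extends that far, but we have not proved it. The exact low-concentration flow and the soft-jam branches of model B also remain open. Theorem 2 is asymptotic, and its constants give no useful estimate for short circuits.

**References**

1) M. J. Lighthill and G. B. Whitham: Proc. Roy. Soc. **A229** (1955) 317.
2) M. Bando, K. Hasebe, A. Nakayama, A. Shibata and Y. Sugiyama: Phys. Rev. **E51** (1995) 1035.
3) K. Nagel and M. Schreckenberg: J. Phys. I France **2** (1992) 2221.
4) S. Yukawa and M. Kikuchi: J. Phys. Soc. Jpn. **64** (1995) 35; cond-mat/9411129.
5) S. Yukawa and M. Kikuchi: J. Phys. Soc. Jpn. **65** (1996) 916; chao-dyn/9601005.
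6) G. F. Newell: Transp. Res. **B36** (2002) 195.
7) C. F. Daganzo: Transp. Res. **B39** (2005) 187.
8) P. A. Lotito, E. M. Mancinelli and J.-P. Quadrat: IEEE Trans. Autom. Control **50** (2005) 699; N. Farhi: arXiv:1002.2105.
9) M. Blank: J. Stat. Phys. **120** (2005) 627; math/0408240.
10) M. Blank: J. Stat. Phys. **140** (2010) 170; arXiv:0904.4585.
11) F. C. Cáceres, P. A. Ferrari and E. Pechersky: cond-mat/0703709; P. A. Ferrari and L. T. Rolla: arXiv:2001.05796.
12) K. Nishinari, M. Fukui and A. Schadschneider: J. Phys. **A37** (2004) 3101.
13) H. Ujino and T. Yajima: arXiv:1210.7562.
14) O. Jenkinson: Discrete Contin. Dyn. Syst. **15** (2006) 197.
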